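\documentclass[letterpaper]{article}

\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[ruled]{algorithm2e}

\newcommand{\vk}{\mathbf{k}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\E}{\mathbf{E}}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Dominance-Solvable Iterative Vickrey Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Iterative Vickrey auctions save communication, but sincere bidding in them is in general only an ex post equilibrium, often one of many. Making it a dominant strategy is known to require exponential communication, even for gross substitutes. We show that this cost disappears once each agent believes that the others are rational. We transform any ex post incentive compatible auction into one where only sincere bidding survives \emph{two} steps of strict dominance. The transformation adds one bit per agent to the sale, and replaces the sale by a test with arbitrarily small probability. With two bits per agent, three steps of weak dominance give the original outcome exactly. For gross substitutes we obtain a polynomial-time auction whose every equilibrium, under any beliefs, yields the Vickrey-Clarke-Groves outcome with probability arbitrarily close to one. We also prove that dominant strategies need exponential communication in the same model, with private channels, randomization and approximate efficiency all allowed, and that the exponentially small incentives in our construction are unavoidable for this kind of guarantee.
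\end{abstract}

\section{Introduction}
\label{sec:introduction}

The sealed-bid Vickrey-Clarke-Groves (VCG) mechanism makes truthful reporting a dominant strategy, but it asks each agent for a value on every bundle. Iterative Vickrey auctions aim to reach the same outcome by asking only for the information that it depends on. Such auctions are now available for identical units, substitutes and general valuations~\citep{ausubel2004,ausubel2006,devries2007,mishra2007}. Most recently, \citet{lahaie2025} derived them from linear programs for universal competitive equilibrium (UCE) prices, using a single price path.

The savings come with weaker incentives. Sincere bidding is a best reply to sincere rivals, but a rival that sees prices move can react in ways that no valuation would explain. Activity rules are the usual response. Moreover, some bids serve only to set other agents' payments, so the agent placing them has nothing at stake. This concern is the motivation that \citet{lahaie2025} give for a single price path, and \citet{levin2016} show that it produces a wide range of equilibria in the combinatorial clock auction. Neither difficulty can be removed by a better price format. An agent is indifferent between two reports that give it the same VCG outcome, however they are elicited. And \citet{dobzinski2022} prove that an efficient auction with dominant strategies needs exponential communication, even for two agents with gross substitutes valuations. It has therefore seemed that a designer must either elicit exponentially much information or trust the agents to coordinate on the intended equilibrium.

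In this paper, we show that neither is necessary. Our main result (Theorem~\ref{thm:main}) takes any ex post incentive compatible auction and makes it solvable by two steps of strict dominance. An agent that is rational, and believes that the others are rational, bids sincerely in every round. It needs no prior and no knowledge of their strategies beyond this. Every bid carries a strict incentive, no activity rule is required, and all equilibria have the same outcome.

The construction adds one question to the auction. Before bidding starts, each agent privately says whether it \emph{pledges} to bid sincerely whatever happens. An agent trades only if all the \emph{other} agents have pledged, so its own answer has no effect on its own trade. With small probability the sale is replaced by a test against simulated rivals. In the test, a broken pledge costs slightly more than no pledge, and no pledge costs slightly more than a kept one. The first step of dominance therefore removes broken pledges. After that, an agent's bids matter for its trade only when all of its rivals are sincere, which is the one case that ex post incentive compatibility covers. The second step removes everything except sincere bidding.

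We give two variants, listed in Table~\ref{tab:summary}. One implements the original outcome with probability one, under weak dominance. The other uses no secret messages or simulated rivals, and has a unique sequentially rational outcome. We then prove that the second step of reasoning is needed (Theorem~\ref{thm:lower}). In a model that contains our construction, no mechanism with subexponential communication has dominant strategies and comes within a certain constant factor of optimal welfare for two gross substitutes agents. For this domain, dominant strategies thus cost exponential communication, while two steps of dominance cost polynomial communication.

\begin{table}[t]
\centering
\small
\begin{tabular}{llcc}
\toprule
& Solution concept & Extra bits per agent in the sale & Probability of the outcome \\
\midrule
Theorem~\ref{thm:main} & two steps of strict dominance & 1 & $1-\delta$ \\
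Theorem~\ref{thm:exact} & three steps of weak dominance & 2 & $1$ \\
Theorem~\ref{thm:public} & sequential rationality, public bids & 1 & $1-\delta$ \\
\bottomrule
\end{tabular}
\caption{Three ways to make the sincere outcome of an ex post incentive compatible auction unique. The constant $\delta>0$ is arbitrary.}
\label{tab:summary}
\end{table}

\textit{Incentives.} The strict incentives that we create are exponentially small. Theorem~\ref{thm:lower} shows that this is inherent: to make sincere bidding a best reply to all rational rivals, a mechanism with little communication must rule out a strategy that is exponentially close to optimal. We assume private integer values, risk neutrality, and a seller who can commit to the rules. We make no claim about collusion or spite.

\textit{Related Work.} \citet{fadel2009} introduced the communication cost of incentives. \citet{dobzinski2016} converts ex post equilibrium to dominant strategies for two agents on rich domains, but the gap is exponential in general~\citep{rubinstein2021} and for gross substitutes~\citep{dobzinski2022}. The strongest lower bounds we know for this domain are due to \citet{qiu2026}. They exclude small polynomial approximation ratios for deterministic mechanisms, and a $0.9999$-approximation for distributions over deterministic dominant-strategy mechanisms. These bounds assume that all messages are public. Theorem~\ref{thm:lower} has a worse constant, but it covers private channels and dominance in expectation, two settings that \citet{dobzinski2022} leave for future work. Its proof uses the idea, common to these papers, of a rival who changes its valuation in response to what it learns. On the positive side, \citet{ausubel2004} obtains sincere bidding by iterated weak dominance in the clinching auction for identical units, under a full-support assumption.

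Our construction borrows from implementation theory. Rare lotteries and small fines were used to obtain dominance solvability by \citet{abreu1992,abreu1994}, and in dynamic form by \citet{glazer1996}. \citet{bergemann2009} and \citet{escude2020} use a rare lottery to make sealed-bid auctions strictly truthful. These mechanisms ask for entire types, which is what an iterative auction must avoid. The closest idea is due to \citet{kartik2014}. Under complete information, they use a preference for honesty to pin down a message that has no material effect on its sender, and this message disciplines another agent in a second step. Our pledge plays the same role, but it describes the agent's \emph{strategy}, takes a single bit, and needs no preference for honesty. The test combines the random price of \citet{becker1964} with a random walk down a formula, as in rational proofs~\citep{azar2013}.

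\textit{Outline.} Section~\ref{sec:model} sets up the model. Section~\ref{sec:pledge} gives the transformation and the main theorem, and Section~\ref{sec:variants} gives its variants. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:applications} applies the results to UCE auctions and to gross substitutes, and Section~\ref{sec:conclusion} discusses open questions.

\section{The Model}
\label{sec:model}

A seller faces agents $N=\{1,\dots,n\}$ with $n\ge2$. Agent $i$ can receive bundles from a finite set $\mK_i$ that contains the empty bundle $\mathbf{0}$. Any one bundle can be allocated on its own, and a feasible allocation stays feasible when a bundle is replaced by $\mathbf{0}$. The agent's valuation $v_i:\mK_i\to\{0,1,\dots,W\}$ satisfies $v_i(\mathbf{0})=0$ and lies in a known domain $\mV_i$. Agents maximize expected value minus payment. We write $Q=W\max_i|\mK_i|$, so that $\log_2Q=m+\log_2W$ when there are $m$ distinct items.

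\subsection{Iterative Auctions}

An \emph{iterative auction} $A$ runs for finitely many rounds. In each round the seller sends each agent a query, which may depend on all earlier bids and on fair coin tosses. A query could be a list of prices, a bundle to be valued, or any information about past bids. The agents answer simultaneously with \emph{bids}, which are bit strings of lengths fixed by the queries. Every string is accepted, with malformed bids given a default meaning. At the end the seller chooses a feasible allocation and payments. Let $C$ bound the total number of bid bits and coin tosses in any play.

An agent's \emph{view} is the sequence of its own queries and bids, and a strategy specifies a bid after each view. The auction prescribes a strategy $\sigma_i(v_i)$ for each $v_i\in\mV_i$. A view is \emph{sincere} for $v_i$ if all of its bids are those prescribed. A strategy is \emph{sincere} for $v_i$ if it produces only sincere views, whatever the other bids and the coins may be. Let $u_i$ denote agent $i$'s expected utility in $A$.

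\begin{definition}
The auction $A$ is \emph{ex post incentive compatible} if, for all valuation profiles $v$ in the domain, all agents $i$ and all strategies $s_i$,
\begin{equation}
\label{eq:epic}
u_i\big(\sigma_i(v_i),\sigma_{-i}(v_{-i})\big)\ \ge\ u_i\big(s_i,\sigma_{-i}(v_{-i})\big).
\end{equation}
\end{definition}

\subsection{Iterated Dominance}

We use the belief-free form of iterated dominance. Given a finite mechanism, let $S_i^0(v_i)$ be the set of all pure strategies of agent $i$. After $r$ steps, the strategy profiles that $i$ considers possible are
\[
S_{-i}^r=\prod_{j\ne i}\ \bigcup_{v_j\in\mV_j}S_j^r(v_j).
\]
We obtain $S_i^{r+1}(v_i)$ from $S_i^r(v_i)$ by removing every strategy that is dominated against $S_{-i}^r$, for valuation $v_i$, by some mixed strategy. Under \emph{strict} dominance the latter must do better against every profile in $S_{-i}^r$. Under \emph{weak} dominance it must do at least as well against every profile and better against one. As usual in finite games, it does not matter whether the dominating strategy is required to have survived, and none of the sets becomes empty.

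A best reply to any belief survives one step of strict dominance, and a best reply to a belief on $S_{-i}^1$ survives two. Hence every Bayes-Nash equilibrium uses only strategies in $S_i^2(v_i)$, whatever the prior and the information structure.

\subsection{Bid Structure}

The length of our test depends on how simply a sincere view can be described. A \emph{literal} is a statement $v_i(\vk)\ge w$ or its negation, where $\vk\in\mK_i$ and $w\in\{1,\dots,W\}$. The auction has \emph{depth} $D$ if, for every agent $i$ and final view $z$, there is a formula $F_{i,z}$ that holds at $v_i\in\mV_i$ exactly when $z$ is sincere for $v_i$. The formula must be built from literals with binary AND and OR gates, and have depth at most $D$.

\begin{lemma}
\label{lem:depth}
Every auction has depth $O(Q)$. The depth is $O(\log(QC))$ if each bid reports one of the following: the value of a bundle, a demanded bundle under a fixed tie-breaking order, the demand set, or the smallest or largest size of a demanded bundle. The prices may be nonlinear and personalized.
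\end{lemma}

The proof is in Appendix~\ref{app:proofs}.

\section{The Pledge Transformation}
\label{sec:pledge}

We first show how to hold an agent to its bids without rewarding it for steering the queries. We then define the transformed auction and solve it.

\subsection{Examining an Agent}

In a \emph{free offer}, the seller draws $(\vk,w)$ uniformly from $\mK_i\times\{1,\dots,W\}$, and agent $i$ chooses whether to buy $\vk$ at price $w-\frac12$. With optimal choices this is worth
\[
B_i=\E\max\{v_i(\vk)-w+\tfrac12,\ 0\}.
\]
An \emph{examination} on a final view $z$ starts at the root of $F_{i,z}$ and walks down to a literal. At an AND gate the seller picks a child uniformly at random, and at an OR gate the agent picks one. The seller then draws an offer $(\vk,w)$ as above. If the literal is $v_i(\vk)\ge w$ for this same pair, the agent must buy. If it is the negation of that statement, the agent must decline. In all other cases the agent chooses freely. Let $\lambda=2^{-D}/(2Q)$.

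\begin{lemma}
\label{lem:exam}
The highest expected utility that agent $i$ can obtain in an examination on $z$ equals $B_i$ if $z$ is sincere for $v_i$, and is at most $B_i-\lambda$ otherwise.
\end{lemma}

\begin{proof}
The offer is independent of the walk. A true literal only forces a decision that is optimal anyway, so it leaves the agent $B_i$. A false literal forces the wrong decision on one pair, which is drawn with probability at least $1/Q$. Values are integers and prices are half-integers, so the wrong decision loses at least $\frac12$. A false literal therefore leaves at most $B_i-1/(2Q)$.

If the root is true, the agent can keep the walk on true nodes. If the root is false, note that both children of a false OR gate are false, and so is at least one child of a false AND gate. The walk then ends at a false literal with probability at least $2^{-D}$, whatever the agent does.
\end{proof}

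It is important that the offer is drawn from all bundles, and not only from those queried. This makes $B_i$ independent of $z$, so the agent cannot profit by steering the auction toward queries on which it would like to be examined.

\subsection{The Pledge Auction}

Fix $\delta\in(0,1)$ and let $\varphi=2^{-C}\lambda/2$. The \emph{pledge auction} $A^*$ is given in Algorithm~\ref{alg:pledge}. Pledges are never disclosed, and agents are not told whether they are in the sale or in a test until bidding ends. The allocation in the sale is feasible because it only replaces some bundles by $\mathbf{0}$.

\begin{algorithm}[t]
\SetAlgoNoLine
\KwIn{Iterative auction $A$, test probability $\delta$, fee $\varphi$.}
Each agent privately reports whether it pledges\;
With probability $1-\delta$ hold the sale; otherwise hold the test of a uniformly random agent\;
\BlankLine
\textbf{Sale:}\\
\Indp
Run $A$ with all agents\;
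Each agent $i$ gets its bundle and payment from $A$ if all agents in $N\setminus\{i\}$ pledged; otherwise it gets and pays nothing\;
\Indm
\BlankLine
\textbf{Test of agent $i$} (the other agents take no part):\\
\Indp
Run $A$ with agent $i$, using uniformly random bits for all other bids, and discard the outcome\;
If $i$ pledged, examine it on its final view\;
If $i$ did not pledge, charge it $\varphi$ and make it a free offer\;
\Indm
\caption{Pledge Auction $A^*$}
\label{alg:pledge}
\end{algorithm}

A strategy $s_i$ in $A^*$ consists of a pledge decision, a bidding strategy for $A$, and choices at the end of the test. We call it sincere if its bidding strategy is sincere. Let $I_i$ be the indicator that all agents other than $i$ pledge, and let $t_i(s_i)$ be agent $i$'s expected utility in its own test. Its utility in $A^*$ is
\begin{equation}
\label{eq:payoff}
(1-\delta)\,I_i\,u_i(s_i,s_{-i})\ +\ \frac{\delta}{n}\,t_i(s_i),
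\end{equation}
where $u_i$ depends only on the bidding strategies. The first term does not involve $i$'s own pledge, and the second does not involve the other agents. Let $s_i^*(v_i)$ be a strategy that pledges, bids sincerely, and acts optimally when examined.

\begin{lemma}
\label{lem:test}
The test payoffs satisfy the following.
\begin{enumerate}
\item Every strategy has $t_i\le B_i$, and $s_i^*(v_i)$ attains $B_i$.
\item A strategy that does not pledge has $t_i\le B_i-\varphi$, with equality if it responds optimally to the offer.
\item A strategy that pledges and is not sincere has $t_i\le B_i-2\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two claims follow from Lemma~\ref{lem:exam} and the definition of $B_i$. For the third, some choice of other bids and coins leads the strategy to a final view that is not sincere. This choice fixes at most $C$ bits, so it occurs in the test with probability at least $2^{-C}$. By Lemma~\ref{lem:exam}, $t_i\le B_i-2^{-C}\lambda=B_i-2\varphi$.
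\end{proof}

\subsection{Dominance Solvability}

\begin{theorem}
\label{thm:main}
Let $A$ be ex post incentive compatible. In $A^*$, for every agent $i$ and valuation $v_i\in\mV_i$, every strategy that survives two steps of strict dominance pledges and is sincere for $v_i$. The strategy $s_i^*(v_i)$ survives all steps. Consequently, with probability $1-\delta$, every surviving profile produces the outcome of $A$ under sincere bidding.
\end{theorem}

\begin{proof}
For the first step, let $s_i$ pledge without being sincere. Let $s_i'$ place the same bids, not pledge, and respond optimally to the offer. The first term of~\eqref{eq:payoff} is the same for both strategies against every $s_{-i}$, since no other agent observes the pledge. By Lemma~\ref{lem:test}, $t_i(s_i')=B_i-\varphi>t_i(s_i)$. Thus $s_i$ is strictly dominated.

For the second step, fix $s_{-i}\in S_{-i}^1$. We claim that $s_i^*(v_i)$ maximizes the first term of~\eqref{eq:payoff}. If some other agent does not pledge, this term is zero for every strategy. Otherwise, by the first step, each agent $j\ne i$ is sincere for some $v_j\in\mV_j$, and the claim is~\eqref{eq:epic}. By Lemma~\ref{lem:test}, $s_i^*(v_i)$ also maximizes the second term. Any strategy that does not pledge, or is not sincere, falls short in that term by at least $\delta\varphi/n$. All such strategies are therefore strictly dominated against $S_{-i}^1$.

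Finally, $s_i^*(v_i)$ is a best reply to every profile $s_{-i}^*(v_{-i})$, so by induction none of these strategies is ever removed.
\end{proof}

The proof does not require the test to be hard to recognize. An agent may well suspect that its rivals are simulated. What matters is that it has only one bid for each view, and every view can occur in the test.

The sale communicates $n$ bits more than $A$. A test adds a further $O(D+\log Q)$ bits, and the fee can be written with $O(C+D+\log Q)$ bits. By Lemma~\ref{lem:depth}, the worst-case overhead for the usual value and demand queries is therefore $n+O(\log(QC))$ bits, where we do not count announcing the fixed fee. For a completely arbitrary $A$, taking $\delta\le1/Q$ gives expected overhead $n+O(1)$. An agent following $s_i^*(v_i)$ never pays the fee and never loses from an offer, and the test pays no subsidies.

\section{Exact and Public Variants}
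\label{sec:variants}

The pledge auction cancels the sale with probability $\delta$, and it relies on secret messages. Each of these features can be removed by changing the solution concept.

\subsection{Exact Implementation}

To avoid cancellations, we hold a test only when another agent asks for one. In the auction $A^\dagger$, each agent privately reports a pledge and a \emph{request} bit $r_i\in\{0,1\}$. The seller draws a uniformly random ordered pair $(j,i)$ of distinct agents. If $r_j=0$, it holds the sale as in Algorithm~\ref{alg:pledge}. If $r_j=1$, it holds the test of agent $i$ instead. In that case agent $j$ receives $1$ if some agent other than $j$ did not pledge, and otherwise pays a constant $P>0$ that exceeds every payment in $A$.

\begin{theorem}
\label{thm:exact}
Let $A$ be ex post incentive compatible. In $A^\dagger$, every strategy that survives three steps of weak dominance pledges, is sincere, and makes no request. Every surviving profile thus produces the outcome of $A$ under sincere bidding with probability one.
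\end{theorem}

\begin{proof}
Agent $i$'s utility is
\begin{equation}
\label{eq:exact}
\Big(1-\frac1n\sum_{j\in N}r_j\Big)I_i\,u_i\ +\ \frac{\sum_{j\ne i}r_j}{n(n-1)}\,t_i\ +\ \frac{r_i}{n}\big(1-I_i-PI_i\big).
\end{equation}
Changing $r_i$ from $0$ to $1$ raises this by $1/n$ when $I_i=0$. When $I_i=1$, it lowers it by $(P+u_i)/n>0$.

Consider the first step. If a strategy pledges and is not sincere, withdraw the pledge as in the proof of Theorem~\ref{thm:main}, keeping the bids and the request. This changes only $t_i$, which increases. The change is a strict improvement whenever another agent makes a request, so the strategy is removed. Also, every agent has a surviving strategy that makes a request. To see this, take a full-support belief under which $I_i=0$ with probability close to one. Every best reply to it makes a request, and a best reply to a full-support belief is not weakly dominated.

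In the second step, compare a strategy that does not pledge to $s_i^*(v_i)$ with the same request bit. Against $S_{-i}^1$, the latter is at least as good in the first term of~\eqref{eq:exact}, as in Theorem~\ref{thm:main}. It is equal in the third term and has a larger $t_i$. Some profile in $S_{-i}^1$ contains a request, so the former strategy is removed.

In the third step, $I_i=1$ for every remaining profile, and so requests are strictly dominated.
\end{proof}

\subsection{Public Bidding}

Now let $A$ be deterministic, and publish all bids after each round. The auction $A^\circ$ runs $A$ and then asks the agents, simultaneously, to \emph{stand} by their bids or to \emph{retract}. With probability $1-\delta$, each agent gets its outcome from $A$ if no other agent retracted, and nothing otherwise. With probability $\delta$, the sale is cancelled and a uniformly random agent is selected. This agent is examined on its view if it stood. If it retracted, it pays $\lambda/2$ and gets a free offer.

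Let each agent have finitely many types, each with a valuation in $\mV_i$. A profile of behavior strategies is \emph{sequentially rational} if, at every history, every type's continuation is optimal for some belief about the other types. We put no restriction on these beliefs, so all perfect Bayesian and sequential equilibria are included.

\begin{theorem}
\label{thm:public}
Let $A$ be deterministic and ex post incentive compatible. In every sequentially rational profile of $A^\circ$, all agents bid sincerely and stand with probability one.
\end{theorem}

\begin{proof}
An agent's retraction affects its own utility only when it is selected. By Lemma~\ref{lem:exam}, retracting is then worth $B_i-\lambda/2$, while standing is worth $B_i$ after a sincere view and at most $B_i-\lambda$ otherwise. So at every final history, a type retracts exactly when its view is not sincere.

We show by downward induction on $\tau$ that, at every history, a type that has been sincere before round $\tau$ is sincere in round $\tau$. Fix such a type of agent $i$, the other agents' types, and their bids in round $\tau$. Compare any continuation that begins with an insincere bid to the one that remains sincere, stands, and acts optimally if examined. If another agent has been insincere by the end of round $\tau$, it retracts under both continuations, and $i$ gets nothing from the sale. Otherwise, by induction, the others remain sincere and stand under both continuations. The second continuation then yields the sincere play of $A$, and by~\eqref{eq:epic} the first yields no more in the sale. In both cases the first continuation loses at least $\lambda/2$ when $i$ is selected. It is thus strictly worse under every belief.
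\end{proof}

\section{Lower Bound for Dominant Strategies}
\label{sec:lower}

The pledge auction uses private channels and randomization, and is efficient only with high probability. The known lower bounds do not cover such mechanisms, so one might suspect that these features already allow dominant strategies. We show that they do not.

A \emph{mediated mechanism} is any finite game in which the seller, using private coins $\omega$, exchanges private messages with two agents. It then allocates $m$ distinct items and charges payments of any sign. The mechanism prescribes pure strategies $\sigma_1(v_1)$ and $\sigma_2(v_2)$.

\begin{theorem}
\label{thm:lower}
There are constants $\varepsilon,c>0$ such that the following holds for all large $m$. Consider a mediated mechanism in which agent 2 sends at most $2^{cm}$ bits. Suppose that the prescribed strategies obtain at least $1-\varepsilon$ of the optimal welfare in expectation, for all gross substitutes valuations with values in $\{0,\dots,2m\}$. Then there are such valuations $v_1,v_1^\circ,v_2$ and a strategy $s_2$ for which:
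\begin{enumerate}
\item[(a)] $\sigma_1(v_1)$ is not a best reply to $s_2$;
\item[(b)] against $\sigma_1(v_1^\circ)$, the strategies $s_2$ and $\sigma_2(v_2)$ produce the same play with probability at least $1-2^{-cm}$.
\end{enumerate}
\end{theorem}

By (a), the prescribed strategies are not dominant. Part (b) accounts for the size of our fee. Suppose that the prescribed strategies form an ex post equilibrium and that utilities are at most $M$ in absolute value. Then $s_2$ is within $2M\cdot2^{-cm}$ of a best reply to $\sigma_1(v_1^\circ)$. Any argument that excludes $s_2$ as irrational must rely on a loss that small.

The idea of the proof is as follows. Agent 2's valuation encodes exponentially large tables, and agent 1's valuation selects one entry from each. Near-efficiency forces agent 2 to reveal these entries in some order. When the first few are requested, agent 2 can still choose many of the others. It uses this freedom to violate weak monotonicity for agent 1.

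\subsection{The Valuations}

Let $G=2^{22}$, $\varepsilon=2^{-30}$, $c=1/(128G)$ and $d=\lfloor m/(16G)\rfloor$. We form $G$ disjoint \emph{markets}, each a copy of $\{1,\dots,16d\}$, and make any remaining items worthless. Let $\mX$ be a family of $L\ge2^{2d}$ subsets of a market, each of size $8d$, with pairwise intersections of size at most $6d$. For large $d$ a greedy choice gives such a family: there are at least $2^{16d}/(16d+1)$ sets of size $8d$, and each chosen set excludes at most $2^{13d}$ sets within Hamming distance $4d$.

An \emph{entry} is a pair $(b,X)$ of a market $b$ and a set $X\in\mX$. A \emph{table} $T$ assigns a bit to every entry. Call a subset $I$ of market $b$ \emph{independent} if
\[
|I|\le8d,\qquad\text{and}\qquad |I\setminus X|\le7d\ \text{ for every $X$ with } T(b,X)=1.
\]
These sets form a matroid, of a kind studied by \citet{balcan2018} and \citet{berczi2023}. Agent 2 with table $T$ values a bundle at four times the sum of its ranks in the $G$ markets. We write $\sigma_2(T)$ for its prescribed strategy.

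Agent 1 has sets $\mathbf{X}=(X_1,\dots,X_G)\in\mX^G$ and weights $\alpha\in\{1,2,3\}^G$. Its valuation $v[\mathbf{X},\alpha]$ is additive, with value $\alpha_b$ for each item of $X_b$ in market $b$ and zero for other items. Additive valuations and multiples of matroid rank functions are gross substitutes~\citep{paesleme2017}, and all values here are at most $2m$. Let $e_b=(b,X_b)$. For a given allocation, let $y_b$ be the number of items of $X_b$ that agent 1 receives in market $b$, and put $y_b^*=8d-d\,T(e_b)$.

\begin{lemma}
\label{lem:welfare}
The independent sets of each market form a matroid. The optimal welfare is at most $56dG$, and every allocation falls short of it by at least $\sum_b|y_b-y_b^*|$.
\end{lemma}

The proof is in Appendix~\ref{app:proofs}. It follows that, for all $\mathbf{X}$, $\alpha$ and $T$, the prescribed strategies satisfy
\begin{equation}
\label{eq:accuracy}
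\E_\omega\sum_{b}|y_b-y_b^*|\ \le\ 56\varepsilon dG\ \le\ d/4 .
\end{equation}

\subsection{Exposed Entries}

Let $C\le2^{cm}$ now bound the number of bits that agent 2 sends. We may assume that it sends them one at a time. For a view $h$ of agent 2, let $P(h)$ be the set of tables $T$ for which $\sigma_2(T)$ sends the bits in $h$ in response to the messages in $h$. If we fix $\omega$ and agent 1's strategy, then the tables whose play passes through $h$ are exactly those in $P(h)$, provided there are any.

Call a set of tables \emph{large} if it contains at least a $2^{-C-3}$ fraction of all tables. An entry $e$ is \emph{biased} in a set if the fraction of its tables with $T(e)=1$ lies outside $(\frac14,\frac34)$. Let $h$ be a view at which agent 2 is about to send a bit. We say that $h$ \emph{exposes} $e$ if, for some value $x$ of that bit, $P(hx)$ is large and $e$ is biased in it. In that case $P(h)$ is also large. Whether $h$ exposes $e$ depends only on $h$, so agent 2 knows this before it answers.

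\begin{lemma}
\label{lem:exposure}
Exposure has the following properties.
\begin{enumerate}
\item At most $12C(C+3)$ entries are exposed in any play.
\item If $P(h)$ is large and no earlier view exposed $e$, then $e$ is not biased in $P(h)$.
\item Let $\mathbf{X}$ and $T$ be uniformly random, and let $J$ be the number of entries among $e_1,\dots,e_G$ that are exposed when $\sigma_1(v[\mathbf{X},\mathbf{2}])$ plays against $\sigma_2(T)$. Here $\mathbf{2}=(2,\dots,2)$. Then $\E J\ge3G/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
A uniform element of a large set has entropy at least $GL-(C+3)$, and a biased entry has entropy less than $\frac56$. By subadditivity of entropy, a large set has at most $6(C+3)$ biased entries. A play has at most $C$ bits, with two possible values each, which proves the first claim.

For the second, $P(h)$ is either the set of all tables or equals $P(h'x)$, where $h'$ is the last view at which a bit $x$ was sent. In the latter case a biased entry would have been exposed at $h'$.

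For the third, fix $\mathbf{X}$ and $\omega$. The final views partition the tables into at most $2^C$ sets, so the set containing $T$ fails to be large with probability at most $\frac18$. Suppose that it is large and that $e_b$ was never exposed. Given the final view, $y_b$ is fixed. By the second claim, $y_b^*$ takes each of the values $7d$ and $8d$ with probability at least $\frac14$. The conditional expectation of $|y_b-y_b^*|$ is then at least $d/4$. By~\eqref{eq:accuracy}, the expected number of such markets $b$ is at most $1$. Hence $\E J\ge G-G/8-1\ge3G/4$.
\end{proof}

Let $p=12C(C+3)/L$. For large $m$ we have $cm\le d/4$, and therefore $p\le2^{-d}$ and $\sqrt p\le2^{-cm}$.

\subsection{The Switching Strategy}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Draw $\mathbf{X}\in\mX^G$, a set $\tilde X\in\mX$, a market $a$, and signs $\xi\in\{-1,1\}^G$, all independently and uniformly. Let $\tilde{\mathbf{X}}$ be $\mathbf{X}$ with $X_a$ replaced by $\tilde X$, and define
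\[
v'=v[\mathbf{X},\mathbf{2}],\qquad v=v[\tilde{\mathbf{X}},\mathbf{2}+\xi],\qquad Z(T)=\sum_{b\ne a}\xi_b\,T(e_b).
\]
The entries $e_b=(b,X_b)$ always refer to $\mathbf{X}$.

Agent 2 uses the following mixed strategy. It draws a uniform table $T$ and follows $\sigma_2(T)$ until the first view $h$ that exposes $e_a$. There it draws $T'$ uniformly from $P(h)$. It lets $\hat T$ be whichever of $T$ and $T'$ has the smaller value of $Z$, preferring $T$ in a tie, and continues with $\sigma_2(\hat T)$. If $e_a$ is never exposed, we set $\hat T=T'=T$. Drawing $T$ and one $T'$ for each view in advance makes this a mixture of pure strategies.

We play this strategy against $\sigma_1(v)$ and against $\sigma_1(v')$. Let $S$ and $S'$ be agent 1's bundles in the two games, and let $\hat T_v$ and $\hat T_{v'}$ be the final tables. Write $Y$ and $Y'$ for the values of $\sum_{b\ne a}\xi_by_b$ in the two games. We assume that the theorem fails and derive incompatible bounds on $\E[Y'-Y]$.

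\medskip\noindent\textit{The upper bound.} Let $\pi$ be the probability that $e_a$ is exposed when $\sigma_2(T)$ plays against $\sigma_1(v[\mathbf{X}^\circ,\mathbf{2}])$, taken over $\omega$ and a fresh uniform $\mathbf{X}^\circ$. It is a function of $(a,X_a,T)$. That play does not depend on $X_a$, so Lemma~\ref{lem:exposure} gives $\E\pi\le p$. Thus $\pi\le\sqrt p$ except with probability at most $\sqrt p$.

If $\pi\le\sqrt p$, then agent 2's realized pure strategy satisfies (b), with $v_2$ given by $T$ and with some choice of $\mathbf{X}^\circ$. By assumption (a) then fails, so $\sigma_1(v)$ and $\sigma_1(v')$ are best replies to it for $v$ and $v'$ respectively. Adding the two incentive constraints cancels the payments and gives
\[
\E_\omega\big[(v-v')(S)\big]\ \ge\ \E_\omega\big[(v-v')(S')\big].
\]
The markets $b\ne a$ contribute $Y$ and $Y'$ to the two sides. Market $a$ contributes an amount in $[-16d,24d]$ to each. Hence $\E_\omega[Y'-Y]\le40d$. Since $Y'-Y\le8dG$ always, we conclude that
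\begin{equation}
\label{eq:upper}
\E[Y'-Y]\ \le\ 40d+8dG\sqrt p .
\end{equation}

\medskip\noindent\textit{From allocations to tables.} In either game, fix $\mathbf{X},\tilde X,a,\xi$ and $\omega$. The play coincides with the prescribed play for table $\hat T$, because $\hat T$ agrees with all bits sent before the switch. The table $T'$ is uniform, since it resamples $T$ within a cell of a partition of the tables. As $\hat T\in\{T,T'\}$, it takes each value with at most twice the uniform probability. So~\eqref{eq:accuracy} holds on average in each game, with $d/2$ in place of $d/4$ and with $y_b^*$ computed from $\hat T$. We have $\sum_{b\ne a}\xi_by_b^*=8d\sum_{b\ne a}\xi_b-dZ(\hat T)$, and therefore
\begin{equation}
\label{eq:tables}
\E[Y'-Y]\ \ge\ d\,\big(\E Z(\hat T_v)-\E Z(\hat T_{v'})\big)-d .
\end{equation}

\medskip\noindent\textit{The game against $v$.} The play of $\sigma_2(T)$ against $\sigma_1(v)$ does not depend on $X_a$. By Lemma~\ref{lem:exposure}, $e_a$ is exposed with probability at most $p$. A switch changes $Z$ by at most $G$, so
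\begin{equation}
\label{eq:gamev}
\E Z(\hat T_v)\ \ge\ \E Z(T)-Gp .
\end{equation}

\medskip\noindent\textit{The game against $v'$.} Given the switching view $h$, the tables $T$ and $T'$ are independent and uniform on $P(h)$. Hence $\E Z(T)-\E Z(\hat T_{v'})=\frac12\E|Z(T)-Z(T')|$. Let $H$ be the number of markets $b\ne a$ with $T(e_b)\ne T'(e_b)$. In this game $(T,T')$ is independent of $\xi$, so conditional on everything but $\xi$, the difference $Z(T)-Z(T')$ is a sum of $H$ independent signs. Its second moment is $H$ and its fourth moment is at most $3H^2$. By H\"older's inequality, its expected absolute value is at least $\sqrt{H/3}\ge H/\sqrt{3G}$.

If $e_b$ was not exposed before $h$, it is not biased in $P(h)$, by Lemma~\ref{lem:exposure}. The two tables then differ at $e_b$ with probability at least $\frac38$. Consider the play of $\sigma_2(T)$ against $\sigma_1(v')$, which does not depend on $a$. It has at least $J(J-1)/2$ ordered pairs $(a,b)$ of distinct markets such that $e_a$ is exposed and $e_b$ is not exposed strictly earlier. Averaging over $a$, and using convexity with $\E J\ge3G/4$,
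\[
\E H\ \ge\ \frac38\cdot\frac{\E[J(J-1)]}{2G}\ \ge\ \frac38\cdot\frac G4 .
\]
It follows that
\begin{equation}
\label{eq:gamevprime}
\E Z(T)-\E Z(\hat T_{v'})\ \ge\ \frac{\E H}{2\sqrt{3G}}\ \ge\ \frac{\sqrt{3G}}{64}\ >\ 55 .
\end{equation}

Combining~\eqref{eq:upper}--\eqref{eq:gamevprime} gives $14\le Gp+8G\sqrt p$. This is false for large $m$, because $G$ is constant and $p\le2^{-d}$.
\end{proof}

\section{Applications}
\label{sec:applications}

Our transformations need~\eqref{eq:epic} to hold against all deviations, including bids that fit no valuation in the domain. We verify this for two families of Vickrey auctions, without activity rules. The argument is the standard one for Groves payments. Let $V(N)$ be the optimal welfare, and $V(N^{-i})$ the optimal welfare without agent $i$.

\subsection{UCE Auctions}

A \emph{UCE auction} quotes prices $\rho_i:\mK_i\to\mathbb{R}$ and collects demand sets in each round. It stops when the current reports certify UCE prices~\citep{parkes2002,mishra2007,lahaie2025}. This means that there are allocations $\vk$ for $N$ and $\vk^{-i}$ for each $N\setminus\{i\}$, each maximizing revenue in its own economy and giving every agent in that economy a bundle reported as demanded. The auction implements $\vk$ and charges agent $i$
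\[
g_i=\sum_{j\ne i}\big(\rho_j(\vk_j^{-i})-\rho_j(\vk_j)\big).
\]
We also impose a deadline that sincere bidding always meets, and cancel the sale if it passes.

\begin{corollary}
\label{cor:uce}
If $A$ is a UCE auction, then Theorem~\ref{thm:main} applies to it, with worst-case overhead $n+O(\log(QC))$ bits. Every equilibrium of $A^*$ follows the sincere price path of $A$ and yields the VCG outcome, with probability $1-\delta$.
\end{corollary}

\begin{proof}
Let all agents other than $i$ be sincere, and suppose that the auction stops before the deadline. The prices support $\vk^{-i}$ for the true valuations of these agents, so $\vk^{-i}$ is efficient without $i$. Each $j\ne i$ demands both $\vk_j^{-i}$ and $\vk_j$, so its price difference between them equals its value difference. Thus $g_i=V(N^{-i})-\sum_{j\ne i}v_j(\vk_j)$, and agent $i$'s utility is
\begin{equation}
\label{eq:groves}
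\sum_{j\in N}v_j(\vk_j)-V(N^{-i})\ \le\ V(N)-V(N^{-i}).
\end{equation}
Sincere bidding attains this bound. A cancellation gives zero, which is no more. This proves~\eqref{eq:epic}, and Lemma~\ref{lem:depth} bounds the overhead.
\end{proof}

\subsection{Gross Substitutes}

For gross substitutes valuations on $m$ items, a deterministic algorithm finds an efficient allocation using value queries, in time polynomial in $n$, $m$ and $\log W$~\citep{murota1996,nisan2006,paesleme2017}.

\begin{corollary}
\label{cor:gs}
For gross substitutes valuations and any $\delta\in(0,1)$, there is an auction that is solvable by two steps of strict dominance and yields the VCG outcome with probability at least $1-\delta$. Its communication, and the computation of the seller and of sincere agents with value oracles, are polynomial in $n$, $m$, $\log W$ and $\log(1/\delta)$.
\end{corollary}

\begin{proof}
Let $A$ run the algorithm separately on $N$ and on each $N\setminus\{i\}$, putting its value queries to the agents. If a run exceeds its time bound or returns an infeasible allocation, use the empty allocation for that run. Then ask each agent for its value in each of the resulting allocations, implement the allocation for $N$, and charge the VCG payments computed from these answers. The run without $i$ does not use $i$'s bids. So when the others are sincere, $i$'s utility is the left-hand side of~\eqref{eq:groves}, and sincere bidding attains the right-hand side. Now apply Theorem~\ref{thm:main}, with the test probability rounded down to a power of two. Each formula $F_{i,z}$ is a conjunction of at most two literals per query, so the test also takes polynomial time.
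\end{proof}

Theorems~\ref{thm:exact} and~\ref{thm:public} apply to this auction as well. In particular, the exact VCG outcome for gross substitutes can be implemented by iterated weak dominance with polynomial communication. The same proof works in any domain where efficient allocations can be found with few value queries.

\subsection{Multi-Unit Example}

We illustrate with the four-unit instance of \citet{lahaie2025}. Agents 1, 2 and 3 have marginal values $(8,5,4,2)$, $(7,3,2,0)$ and $(6,1,0,0)$. The VCG outcome gives them $2$, $1$ and $1$ units, for payments of $5$, $4$ and $4$. Suppose that agent 1 bids as if its third marginal value were $3$. It still gets two units and pays $5$, but each rival's payment falls to $3$. Agent 1 is indifferent to this change in any auction that implements the VCG outcome.

In the pledge auction it is not. If it pledges and reports a value of $16$ for three units, then in a test it may be held to the literal $v_1(3)<17$. It must then decline three units at price $16.5$, although they are worth $17$. Withholding the pledge avoids this loss but incurs the smaller fee. Only a kept pledge avoids both, and the two steps of Theorem~\ref{thm:main} follow this ranking.

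\section{Conclusion}
\label{sec:conclusion}

We have shown that the exponential gap between ex post and dominant-strategy auctions closes with one additional step of reasoning. Any ex post incentive compatible auction can be made dominance solvable while keeping its queries and prices, at the cost of one bit per agent and a rare test. Designers of iterative Vickrey auctions can therefore concentrate on price discovery and obtain uniqueness separately. Dominant strategies remain exponentially expensive for gross substitutes, even with all the devices that our construction uses.

Several questions remain. Theorem~\ref{thm:lower} forces tiny incentives when sincere bidding must be a best reply to all rational rivals. It does not exclude an auction with polynomial communication whose approximate equilibria are all nearly efficient. We also do not know whether a constant number of dominance steps suffices when all messages are public. Finally, one agent that withholds its pledge cancels the trades of all the others. No agent does so in the solution, but a design that degrades more gradually would be more attractive in practice.

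\begin{thebibliography}{99}
\small

\bibitem[Abreu and Matsushima(1992)]{abreu1992}
D.~Abreu and H.~Matsushima. Virtual implementation in iteratively undominated strategies: Complete information. \emph{Econometrica}, 60(5), 1992.

\bibitem[Abreu and Matsushima(1994)]{abreu1994}
D.~Abreu and H.~Matsushima. Exact implementation. \emph{Journal of Economic Theory}, 64(1), 1994.

\bibitem[Ausubel(2004)]{ausubel2004}
L.~M. Ausubel. An efficient ascending-bid auction for multiple objects. \emph{American Economic Review}, 94(5), 2004.

\bibitem[Ausubel(2006)]{ausubel2006}
L.~M. Ausubel. An efficient dynamic auction for heterogeneous commodities. \emph{American Economic Review}, 96(3), 2006.

\bibitem[Azar and Micali(2013)]{azar2013}
P.~D. Azar and S.~Micali. Super-efficient rational proofs. In \emph{ACM Conference on Electronic Commerce}, 2013.

\bibitem[Balcan and Harvey(2018)]{balcan2018}
M.-F. Balcan and N.~J.~A. Harvey. Submodular functions: Learnability, structure, and optimization. \emph{SIAM Journal on Computing}, 47(3), 2018.

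\bibitem[Becker et~al.(1964)]{becker1964}
G.~M. Becker, M.~H. DeGroot, and J.~Marschak. Measuring utility by a single-response sequential method. \emph{Behavioral Science}, 9(3), 1964.

\bibitem[B\'erczi et~al.(2023)]{berczi2023}
K.~B\'erczi, T.~Kir\'aly, T.~Schwarcz, Y.~Yamaguchi, and Y.~Yokoi. Hypergraph characterization of split matroids. \emph{Journal of Combinatorial Theory, Series A}, 194, 2023.

\bibitem[Bergemann and Morris(2009)]{bergemann2009}
D.~Bergemann and S.~Morris. Robust implementation in direct mechanisms. \emph{Review of Economic Studies}, 76(4), 2009.

\bibitem[de~Vries et~al.(2007)]{devries2007}
S.~de~Vries, J.~Schummer, and R.~V. Vohra. On ascending Vickrey auctions for heterogeneous objects. \emph{Journal of Economic Theory}, 132(1), 2007.

\bibitem[Dobzinski(2016)]{dobzinski2016}
S.~Dobzinski. Computational efficiency requires simple taxation. In \emph{FOCS}, 2016.

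\bibitem[Dobzinski et~al.(2022)]{dobzinski2022}
S.~Dobzinski, S.~Ron, and J.~Vondr\'ak. On the hardness of dominant strategy mechanism design. In \emph{STOC}, 2022.

\bibitem[Escud\'e and Sinander(2020)]{escude2020}
M.~Escud\'e and L.~Sinander. Strictly strategy-proof auctions. \emph{Mathematical Social Sciences}, 107, 2020.

\bibitem[Fadel and Segal(2009)]{fadel2009}
R.~Fadel and I.~Segal. The communication cost of selfishness. \emph{Journal of Economic Theory}, 144(5), 2009.

\bibitem[Glazer and Perry(1996)]{glazer1996}
J.~Glazer and M.~Perry. Virtual implementation in backwards induction. \emph{Games and Economic Behavior}, 15(1), 1996.

\bibitem[Kartik et~al.(2014)]{kartik2014}
N.~Kartik, O.~Tercieux, and R.~Holden. Simple mechanisms and preferences for honesty. \emph{Games and Economic Behavior}, 83, 2014.

\bibitem[Lahaie and Lubin(2025)]{lahaie2025}
S.~Lahaie and B.~Lubin. Iterative Vickrey auctions via linear programming. arXiv:2507.03252, 2025.

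\bibitem[Levin and Skrzypacz(2016)]{levin2016}
J.~Levin and A.~Skrzypacz. Properties of the combinatorial clock auction. \emph{American Economic Review}, 106(9), 2016.

\bibitem[Mishra and Parkes(2007)]{mishra2007}
D.~Mishra and D.~C. Parkes. Ascending price Vickrey auctions for general valuations. \emph{Journal of Economic Theory}, 132(1), 2007.

\bibitem[Murota(1996)]{murota1996}
K.~Murota. Valuated matroid intersection II: Algorithms. \emph{SIAM Journal on Discrete Mathematics}, 9(4), 1996.

\bibitem[Nisan and Segal(2006)]{nisan2006}
N.~Nisan and I.~Segal. The communication requirements of efficient allocations and supporting prices. \emph{Journal of Economic Theory}, 129(1), 2006.

\bibitem[Paes~Leme(2017)]{paesleme2017}
R.~Paes~Leme. Gross substitutability: An algorithmic survey. \emph{Games and Economic Behavior}, 106, 2017.

\bibitem[Parkes(2002)]{parkes2002}
D.~C. Parkes. Price-based information certificates for minimal-revelation combinatorial auctions. In \emph{Agent-Mediated Electronic Commerce IV}, 2002.

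\bibitem[Qiu(2026)]{qiu2026}
F.~V. Qiu. The hardness of dominant strategy mechanism design, revisited. arXiv:2610.06773, 2026.

\bibitem[Rubinstein et~al.(2021)]{rubinstein2021}
A.~Rubinstein, R.~R. Saxena, C.~Thomas, S.~M. Weinberg, and J.~Zhao. Exponential communication separations between notions of selfishness. In \emph{STOC}, 2021.

\end{thebibliography}

\appendix
\section{Omitted Proofs}
\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:depth}]
The literal $v_i(\mathbf{0})\ge1$ and its negation provide the constants false and true. A valuation is determined by the truth values of at most $Q$ statements $v_i(\vk)\ge w$. Any property of it therefore has a disjunctive normal form with at most $2^Q$ terms of at most $Q$ literals each. Balanced trees give depth $O(Q)$.

For the second claim, consider a constraint $v_i(\vk)-v_i(\vk')\ge\gamma$ with $\gamma$ an integer. It is equivalent to the conjunction, over $w\in\{0,\dots,W\}$, of the clauses
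\[
v_i(\vk')<w\quad\text{or}\quad v_i(\vk)\ge w+\gamma,
\]
where thresholds outside $\{1,\dots,W\}$ give constants. Since values are integers, any weak or strict comparison between the utilities of two bundles at given prices is a constraint of this form.

A value report asserts two such constraints, with $\mathbf{0}$ as the other bundle. A report of a demanded bundle asserts one constraint for each other bundle. A report of the demand set asserts at most one for each ordered pair of bundles. A report of the smallest demanded size asserts that some bundle of that size is weakly better than all bundles and strictly better than all smaller ones, and the largest size is symmetric. Each of these statements has depth $O(\log Q)$. A view is sincere when all of its at most $C$ nonempty bids are correct, and this conjunction adds $O(\log C)$ to the depth.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:welfare}]
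Fix a market $b$, and take complements within it. For distinct $X,X'\in\mX$, the complements intersect in $|X\cap X'|\le6d$ items.

The independent sets are closed under taking subsets. Let $I$ and $I'$ be independent with $|I|<|I'|$. Call $X$ \emph{tight} if $T(b,X)=1$ and $|I\setminus X|=7d$. Two tight sets would imply $|I|\ge14d-6d=8d$, which contradicts $|I|<|I'|\le8d$. If no set is tight, any item of $I'\setminus I$ can be added to $I$. If exactly one set $X$ is tight, then
\[
|I'\cap X|\ \ge\ |I'|-7d\ >\ |I|-7d\ =\ |I\cap X|,
\]
so $I'\setminus I$ has an item in $X$, and this item can be added. The independent sets thus form a matroid.

Next we show that the market can generate welfare $\alpha_by_b^*+32d$. If $T(e_b)=0$, give $X_b$ to agent 1 and its complement to agent 2. The complement is independent, since it has at most $6d$ items outside any other set in $\mX$. If $T(e_b)=1$, give agent 2 any $7d$ items outside $X_b$ together with $d$ items of $X_b$, and give agent 1 the other $7d$ items of $X_b$. Agent 2's bundle has at most $6d+d$ items outside any other set in $\mX$, so it is again independent. In both cases agent 2 has rank $8d$.

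Now take any allocation. Agent 2's rank is at most $8d$. If $y_b\le y_b^*$, the market's welfare is therefore at most $\alpha_by_b^*+32d-\alpha_b(y_b^*-y_b)$. If $y_b>y_b^*$, then $T(e_b)=1$, and agent 2's rank is at most $7d+(8d-y_b)=8d-(y_b-y_b^*)$. The market's welfare is then at most $\alpha_by_b^*+32d-(4-\alpha_b)(y_b-y_b^*)$. Since $\alpha_b\in\{1,2,3\}$, the shortfall is at least $|y_b-y_b^*|$ in both cases. Summing over markets, the optimal welfare is $\sum_b(\alpha_by_b^*+32d)\le56dG$, and the claim follows.
\end{proof}

\end{document}
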